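# A simple proof of leafwise smoothing for surface laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari proved that every topological surface lamination of a 3-manifold is isotopic to one whose leaves are smooth and vary continuously in the $C^\infty$ topology. We give a proof that uses no general position and no cell decomposition. We first arrange that the horizontal coordinates of overlapping charts are smooth functions of one another. A single formula then gives a smooth structure in which all the leaves are smooth. The same proof gives the piecewise linear statement.

## 1. Introduction

Manifolds are Hausdorff, second countable and, until the final remarks, without boundary. No compactness or orientability is assumed. CAT means either smooth or PL, and a *CAT isomorphism* is a diffeomorphism or a PL homeomorphism. "Near" means "on a neighbourhood of".

A *chart* for a subset $\Lambda$ of a 3-manifold $M$ is an embedding $(p,t):U\to\mathbb R^2\times\mathbb R$ of an open set $U\subset M$ such that $\Lambda\cap U=t^{-1}(X)$ for a closed set $X\subset\mathbb R$. Its *plaques* are the sets $t^{-1}(a)$, $a\in X$. A *box* is a chart whose image is the product of an open disc and an open interval.

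A *surface lamination* is a subset $\Lambda$ together with a maximal family of charts covering it, any two of which have locally the same plaques. This is the notion used in [Ca, Theorem 3.4]. A foliation is the case $\Lambda=M$.

An isotopy is *arbitrarily small* if its displacement can be bounded by any prescribed positive continuous function.

**Theorem.** *Let $\Lambda$ be a surface lamination of a CAT 3-manifold $M$. After an arbitrarily small ambient isotopy, every point of $\Lambda$ has CAT coordinates $(x,z)\in\mathbb R^2\times\mathbb R$ in which the plaques are graphs*
$$z=c_1(a)\varphi_1(x)+\dots+c_m(a)\varphi_m(x).$$
*Here $a$ is the transverse parameter, the $c_i$ are continuous, and the $\varphi_i$ are CAT functions.*

In the smooth case, the leaves are therefore smoothly immersed and vary locally continuously in the $C^\infty$ topology. In the PL case, they are locally PL graphs over a common triangulation, with continuously varying vertices. Every topological 3-manifold has a CAT structure [Mo, Mu], so this is the full theorem of [Ca].

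### Previous work

The theorem was proposed by Gabai [Ga] and proved by Calegari [Ca]. Kazez and Roberts [KR] treat foliations that are already $C^{1,0}$, with additional control on tangent planes. Massoni and Zung [MZ, §5] give a simpler argument for foliations that come with a smooth transverse flow. Both thus start with some smoothness. The only proof of the general theorem that I know is Calegari's. It has three stages:

1. Extend the lamination to a foliation of a neighbourhood.
2. Put the sides of a cover by flow boxes in general position. This requires general position for one-parameter families of topological circles.
3. Make the resulting 2-complex smooth, and straighten the foliation over its skeleta and complementary regions so that the pieces match smoothly.

### What is new

The contribution is the proof, which uses none of these stages. Its main point is formula (1) below, which smooths all leaves at once. Nothing has to be matched across faces or corners, and continuity in the $C^\infty$ topology is visible without estimates. The formula applies to an atlas that we call a combing, and we construct a combing one chart at a time.

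Besides the classical smoothing of homeomorphisms, on which [Ca] also rests, we use the Chernavskii–Edwards–Kirby theorem. Neither result concerns laminations, and the second has nothing to do with smoothness. Three-dimensional smoothing is used once, at the very end.

Several ideas are borrowed. Using the Edwards–Kirby method to build a one-dimensional foliation transverse to a topological foliation is due to Siebenmann [Si, §6]; see also [HH]. Parametrizing a family of curves by a length function goes back to Whitney [Wh]. The shear in Lemma 2 is in the spirit of Connelly [Co]. From [Ca] I take the idea of welding by a surface isotopy, and the plan of changing the ambient smooth structure and then invoking its uniqueness.

### The two classical tools

**(S) Smoothing.** *A homeomorphism between CAT manifolds of dimension 2 or 3 is isotopic to a CAT isomorphism by an arbitrarily small isotopy. A homeomorphism of $\mathbb R^2$ that is a CAT isomorphism near a compact set $K$ is isotopic to a CAT isomorphism by an isotopy that is constant near $K$.*

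For surfaces see [Ep] or [Ha, Theorem B and the remarks after it]. In dimension 3, approximation is due to Moise, Bing and Munkres [Mo, Bi, Mu], and close homeomorphisms are joined by small isotopies [Ch, EK]. We use the following consequence.

**(S′)** *Let an open subset $W$ of a CAT 2- or 3-manifold carry a second CAT structure. Then an arbitrarily small ambient isotopy carries the second structure to the given one.*

Indeed, apply (S) to the identity of $W$, with displacement less than half the distance to the complement of $W$, and extend by the identity.

**(E) Extension** [EK, Theorem 5.1]. *Let $C\subset O\subset\mathbb R^n$, with $C$ compact and $O$ open. To each embedding $g:O\to\mathbb R^n$ close enough to the inclusion one can assign a homeomorphism $E(g)$ of $\mathbb R^n$, supported in a fixed compact set, with $E(g)=g$ on $C$. The assignment is continuous for the compact-open topology and sends the inclusion to the identity.*

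The cited theorem deforms $g$, within a fixed compact subset of $O$, to an embedding $g_1$ that is the identity on $C$. Take $E(g)=gg_1^{-1}$, extended by the identity.

We use invariance of domain without comment.

## 2. The formula

Two charts $(p,t)$ and $(p',t')$ are *aligned* at a point if, near that point, $p'=f\circ p$ for a CAT isomorphism $f$ between open subsets of $\mathbb R^2$. This is an equivalence relation, and an open condition on the point. It asks for no regularity of $t$ or $t'$.

A *combing* of an open set is a cover of it by charts, any two of which are aligned wherever both are defined. Restrictions of these charts also count as charts of the combing. Two combings *agree* where their charts are aligned.

**Proposition 1.** *Some neighbourhood of $\Lambda$ has a combing.*

We prove this in §§3–4.

**Proof of the Theorem.** By (S′), it suffices to construct a CAT atlas near $\Lambda$ in which the plaques have the stated form. For this purpose we may replace $M$ by the union of the chart domains. So from now on $\Lambda$ is closed.

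Choose charts $(p_i,t_i)$ of a combing and a locally finite family of compact sets
$$B_i=(p_i,t_i)^{-1}(D_i\times I_i)$$
whose interiors cover $\Lambda$. Here $D_i$ is a closed square, $I_i$ is a compact interval, and $D_i\times I_i$ lies in the image of the chart. Let $\alpha_i:\mathbb R^2\to[0,\infty)$ be a CAT function that is positive exactly on the interior of $D_i$. Let $\beta_i:\mathbb R\to I_i$ be the nearest-point retraction.

Cover $\Lambda$ by boxes $(p,t):N\to\mathbb R^3$ of the combing, so small that:

- $N$ lies in the interior of some $B_j$ and meets only finitely many $B_i$;
- if $N$ meets $B_i$, then $(p_i,t_i)$ is defined on $N$, and $p_i=f_i\circ p$ there for a CAT isomorphism $f_i$.

Suppose $N$ meets $B_i$. On each fibre of $p$ the map $p_i$ is constant, so $t_i$ is injective, hence strictly monotone in $t$. Since $N$ is connected, the direction $\epsilon_i=\pm1$ is the same on all fibres. Define on $N$
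$$\boxed{\;z=\sum_{i\,:\,B_i\cap N\neq\emptyset}\epsilon_i\,\alpha_i(p_i)\,\beta_i(t_i).\;}\tag{1}$$
Thus $z$ measures length along the fibres, with $B_i$ contributing $\alpha_i\,|dt_i|$. There are three things to check.

*The map $(p,z)$ is an open embedding.* On a fibre of $p$, every term of (1) is nondecreasing in $t$, and the $j$-th term is strictly increasing. So $(p,z)$ is continuous and injective.

*The transitions are CAT isomorphisms.* Let $y\in N\cap N'$. If $y\notin B_i$, then near $y$ either $\alpha_i(p_i)=0$ or $\beta_i(t_i)$ is constant. So the $i$-th term, if it occurs in $z$ or $z'$, is a CAT function of $p$ alone. If $y\in B_i$, the $i$-th term occurs in both sums, and $\epsilon_i'=\eta\epsilon_i$. Here $\eta=\pm1$ is the direction of $t'$ relative to $t$ along the fibre at $y$. Hence, near $y$,
$$(p',z')=\big(f(p),\ \eta z+c(p)\big),$$
with $f$ a CAT isomorphism and $c$ a CAT function.

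*The plaques have the stated form.* On the plaque $\{t=a\}$ each $t_i$ is locally constant, hence constant. So $\epsilon_i\beta_i(t_i)$ takes a single value $c_i(a)$ there. Reading it along one fibre of $p$ shows that $c_i$ is continuous. The plaque is the graph
$$z=\sum_i c_i(a)\,\alpha_i(f_i(x)).\qquad\blacksquare$$

## 3. Extending a chart along a plaque

In Lemmas 2–4 we work in $\mathbb R^2\times\mathbb R$, with coordinates $(x,t)$ and $\Lambda=\mathbb R^2\times X$. A *gap* is a component of $\mathbb R\setminus X$. A map $(p,\tau)$ from a subset of $\mathbb R^3$ to $\mathbb R^3$ is *layered* if $\tau=t$ whenever $t\in X$, and $\tau$ lies in the same gap as $t$ otherwise. A layered open embedding is a chart. Write $\|g\|=\sup_y|g(y)-y|$.

**Lemma 2.** *Let $0\in X$ and let $K\subset\mathbb R^2$ be compact. Let $g$ be a layered embedding defined near $K\times0$, with $g(x,0)=(x,0)$ wherever defined. Then some slab $\mathbb R^2\times(-\delta,\delta)$ has a layered embedding $G$ that equals $g$ near $K\times0$ and maps each of its plaques onto itself.*

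For a foliation this is immediate from (E): write $g(x,t)=(g_t(x),t)$ and put $G(x,t)=(E(g_t)(x),t)$. The rest of the proof deals only with gaps.

**Proof.** By symmetry, it suffices to construct $G$ on $\mathbb R^2\times[0,\delta]$, equal to the identity on $\mathbb R^2\times0$. Choose compact sets $K\subset K_1\subset K_2\subset K_3$, each in the interior of the next, such that $g$ is defined on $K_3\times[0,\delta]$ for small $\delta<1$. Choose a continuous $\lambda:\mathbb R^2\to[0,1]$ that is $0$ near $K$ and $1$ off $K_1$.

**Case 1: $0$ is the lower end of a gap.** Extend $g|_{K_3\times[0,\delta]}$ by the identity on $\{t\le0\}$, and put $\kappa(x,t)=(x,t+\lambda(x))$. Then $G=\kappa g\kappa^{-1}$ is an embedding defined on all of $\mathbb R^2\times[0,\delta]$. It equals $g$ near $K\times0$ and preserves the condition $t>0$. It is the identity where $t=0$ or $x\notin K_1$. By compactness, it is layered once $\delta$ is small enough.

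**Case 2: otherwise.** We may take $\delta\in X$, positive and as small as we please.

*First we extend over the plaques.* For $a\in X\cap[0,\delta]$ write $g(x,a)=(g_a(x),a)$. Apply (E) to $K_2\subset\operatorname{int}K_3$ and put $H_a=E(g_a)$. Across a gap $(a,b)\subset[0,\delta]$, interpolate by the Alexander trick:
$$H_t(x)=s\cdot H_bH_a^{-1}\big(H_a(x)/s\big),\qquad s=\frac{t-a}{b-a}.$$
Then $\sup|H_t-H_a|=s\,\sup|H_b-H_a|$, and the last supremum tends to $0$ with $b-a$. So $H(x,t)=(H_t(x),t)$ is a homeomorphism of $\mathbb R^2\times[0,\delta]$.

The layered embedding $h=H^{-1}g$ of $K_2\times[0,\delta]$ fixes every point of $\Lambda$ in its domain, and $\|h\|\to0$ as $\delta\to0$.

*Next we extend $h$ over the gaps.* Fix a closed ball $Y$ containing $K_3\times[0,1]$ in its interior, and put
$$O=(\operatorname{int}K_2\times\mathbb R)\cup\big(\mathbb R^3\setminus(K_3\times[0,1])\big),\qquad C=\partial Y\cup\big(Y\cap(K_1\times\mathbb R)\big).$$
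For a gap $I\subset[0,\delta]$, let $h_I:O\to\mathbb R^3$ be $h$ on $\operatorname{int}K_2\times I$ and the identity elsewhere. For small $\delta$, all the $h_I$ are embeddings to which (E) applies.

The homeomorphism $E(h_I)$ fixes $\partial Y$ pointwise. Let $F_I$ equal it on $Y$ and equal the identity outside $Y$. Then $F_I=h_I$ on $K_1\times\mathbb R$. So every point moved by $F_I$ lies in $K_1\times I$ or in $Y\cap\{\lambda(x)=1\}$.

Let $m$ be the midpoint of $I$. For $L=L(I)$ large, the homeomorphism
$$\kappa_I(x,t)=\big(x,\ m+e^{-L\lambda(x)}(t-m)\big)$$
squeezes both of these sets into $\mathbb R^2\times I$. Thus $G_I=\kappa_IF_I\kappa_I^{-1}$ is the identity outside $\mathbb R^2\times I$. Since $\kappa_I$ does not change $x$,
$$\|G_I\|\le\|F_I\|+|I|.$$
As $|I|\to0$, uniform continuity of $h$ gives $\|h_I\|\to0$, and hence $\|G_I\|\to0$. The $G_I$ therefore fit together to form a layered homeomorphism $G'$ that fixes $\Lambda$ pointwise.

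All the $\kappa_I$ are the identity where $\lambda=0$, so $G'=h$ near $K\times0$. Take $G=HG'$. $\blacksquare$

## 4. Constructing a combing

In the next two lemmas, $A\subset\mathbb R^2\times X$ is compact and $\mathcal C$ is a combing of a neighbourhood of $A$.

**Lemma 3.** *Every $s\in\mathbb R$ lies in an open interval $J$ such that $\mathbb R^2\times J$ has a layered chart which maps each of its plaques onto itself and is aligned with $\mathcal C$ along $A\cap(\mathbb R^2\times J)$.*

**Proof.** Let $K\times s=A\cap\{t=s\}$. Alignment is an open condition and $A$ is compact, so it suffices to achieve alignment along $K\times s$ and then shrink $J$. If $K$ is empty, use the identity. Otherwise we may assume $s=0\in X$.

*Make the given charts layered.* Cover $K\times0$ by finitely many boxes $(p_j,t_j):U_j\to\mathbb R^3$ of $\mathcal C$ that meet it, so small that $t_j$ and $t$ have the same plaques in $U_j$. A plaque $\{t_j=a'\}=\{t=a\}$ cuts $U_j$ into two components, which must be $\{t<a\}$ and $\{t>a\}$.

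Choose the sign of $t_j$ so that $\{t_j>a'\}=\{t>a\}$ when $a=0$. The same then holds for every other plaque, because the plaque $\{t=0\}$ lies below it for both functions or above it for both. So $a'\mapsto a$ is an increasing bijection between closed subsets of the open intervals $t_j(U_j)$ and $t(U_j)$. Extend it to an increasing homeomorphism of these intervals, and compose $t_j$ with the extension. Now $(p_j,t_j)$ is layered.

*Merge them into one chart.* Write $U_j\cap\{t=0\}=V_j\times0$, and put
$$e_j=p_j(\,\cdot\,,0):V_j\to p_j(U_j),\qquad r_j=e_j^{-1}p_j:U_j\to V_j.$$
By alignment, the $e_j$ form a CAT atlas on $\bigcup V_j$, and $r_j=r_l$ near $(V_j\cap V_l)\times0$. Shrinking the finite cover, we get a single map $r$, defined near $K\times0$, that equals $r_j$ near $(K\cap V_j)\times0$ for each $j$.

Choose continuous functions $\rho_j\ge0$, compactly supported in $V_j$, with sum $1$ near $K$. Near $K\times0$, put
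$$g=(r,\tau),\qquad \tau=\sum_j\rho_j(r)\,t_j .$$
Then $g(x,0)=(x,0)$, and $g$ is layered because gaps are convex.

Near a point of $K\times0$, the fibres of $r$ are arcs on which the relevant $t_j$ are strictly monotone. They all increase in the same direction, since they have the sign of $t$. So $g$ is locally injective along $K\times0$. It is also injective on this compact set, and hence on a neighbourhood of it.

*Extend.* Let $G=(R,T)$ be given by Lemma 2. By (S′), there is a homeomorphism $k$ of $\mathbb R^2$ such that each $ke_j^{-1}$ is a CAT isomorphism onto its image. Near $(K\cap V_j)\times0$ we have $kR=(ke_j^{-1})\,p_j$. So $(kR,T)$ is the required chart. $\blacksquare$

**Lemma 4.** *Some neighbourhood of $\mathbb R^2\times X$ has a combing that agrees with $\mathcal C$ near $A$.*

**Proof.** Cover $\mathbb R$ by a chain of intervals as in Lemma 3, in which only consecutive intervals overlap. We treat each overlap separately. If it contains a point $s\notin X$, shorten both intervals to end at $s$, so that they are disjoint.

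Otherwise the overlap lies in $X$. Use the lower chart as coordinates there. The upper chart then has the form $(k_t(x),t)$, where the $k_t$ are homeomorphisms of $\mathbb R^2$. Pick $s$ in the overlap and let $K\times s=A\cap\{t=s\}$.

Along $K\times s$ both charts are aligned with $\mathcal C$, hence with each other. So $K$ has a neighbourhood $V$ on which $k_s$ is a CAT isomorphism and $k_t=k_s$ for all $t$ near $s$. By (S), after shrinking $V$, there is an isotopy from a CAT isomorphism $f$ to $k_s$ that is constant on $V$.

Take $\varepsilon>0$ so small that $[s-2\varepsilon,s]$ lies in the overlap and, at these heights, $k_t=k_s$ on $V$ and $A$ lies over $V$. Let the lower interval end at $s-\varepsilon$ and the upper one begin at $s-2\varepsilon$. Redefine $k_t$ to be $f$ for $t\le s-\varepsilon$, and to run through the isotopy for $s-\varepsilon\le t\le s$.

The upper chart is unchanged near $A$, and the two charts are aligned on their new overlap. $\blacksquare$

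**Proof of Proposition 1.** Choose a locally finite sequence of boxes $U_n\cong\mathbb R^2\times\mathbb R$ and compact sets $Q_n\subset\Lambda\cap U_n$ that cover $\Lambda$. Suppose inductively that $\mathcal C$ is a combing of an open set $W$ containing $P=Q_1\cup\dots\cup Q_{n-1}$.

Apply Lemma 4 in $U_n$ with $A=P\cap Q_n$. This gives a combing $\mathcal C'$ of an open set $W'$, with $Q_n\subset W'\subset U_n$, that agrees with $\mathcal C$ on an open set $\Omega$, with $A\subset\Omega\subset W\cap W'$. Choose an open set $\Omega'\supset Q_n\setminus\Omega$ with compact closure in $W'\setminus P$.

Use $\mathcal C$ on $(W\setminus\overline{\Omega'})\cup\Omega$ and $\mathcal C'$ on $\Omega'$. These sets overlap only inside $\Omega$, so we obtain a combing near $P\cup Q_n$. Nothing has changed outside $U_n$. The process therefore stabilizes near every point, and its limit is a combing near $\Lambda$. $\blacksquare$

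This completes the proof of the Theorem.

## 5. Remarks

1. Restricted to $\Lambda$, a combing is a leafwise CAT atlas. So Proposition 1 already gives [Ca, Corollary 3.5], without three-dimensional smoothing.

2. Requiring $X$ to be closed loses nothing. Otherwise, replace $X$ by its closure in each chart; by continuity, the charts still have locally the same plaques.

3. The manifold $M$ may have boundary, with $\Lambda$ closed and each boundary component either a leaf or disjoint from $\Lambda$. Add $\partial M$ to $\Lambda$, attach an open outer collar, and construct the atlas of §2. In it $\partial M$ is a CAT surface, so we obtain a CAT structure near $\Lambda$ in $M$. Then apply (S′), which also holds for manifolds with boundary.

## References

[Bi] R. H. Bing, *An alternative proof that 3-manifolds can be triangulated*, Ann. of Math. 69 (1959), 37–65.

[Ca] D. Calegari, *Leafwise smoothing laminations*, Algebr. Geom. Topol. 1 (2001), 579–585.

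[Ch] A. V. Chernavskii, *Local contractibility of the group of homeomorphisms of a manifold*, Math. USSR-Sb. 8 (1969), 287–333.

[Co] R. Connelly, *A new proof of Brown's collaring theorem*, Proc. Amer. Math. Soc. 27 (1971), 180–182.

[EK] R. D. Edwards and R. C. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971), 63–88.

[Ep] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.

[Ga] D. Gabai, *Problems in foliations and laminations*, in Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2 (1997), 1–33.

[Ha] A. Hatcher, *The Kirby torus trick for surfaces*, arXiv:1312.3518.

[HH] G. Hector and U. Hirsch, *Introduction to the Geometry of Foliations, Part B*, Vieweg, 1983.

[KR] W. H. Kazez and R. Roberts, *$C^{1,0}$ foliation theory*, Algebr. Geom. Topol. 19 (2019); arXiv:1605.03020.

[MZ] T. Massoni and J. Zung, *Ziggurats, taut foliations, and contact structures*, arXiv:2608.30031.

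[Mo] E. E. Moise, *Affine structures in 3-manifolds V: The triangulation theorem and Hauptvermutung*, Ann. of Math. 56 (1952), 96–114.

[Mu] J. Munkres, *Obstructions to the smoothing of piecewise-differentiable homeomorphisms*, Ann. of Math. 72 (1960), 521–554.

[Si] L. C. Siebenmann, *Deformation of homeomorphisms on stratified sets*, Comment. Math. Helv. 47 (1972), 123–163.

[Wh] H. Whitney, *Regular families of curves*, Ann. of Math. 34 (1933), 244–270.
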